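\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Iitaka fibrations of variation zero]{A short proof of uniformity
for Iitaka fibrations of variation zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's uniform bound for the pluricanonical
system defining an Iitaka fibration, when the fibration has variation
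zero and its fibers have good minimal models, or when its fibers are
elliptic curves. The proof consists of an estimate for a Seshadri
constant and a limit argument based on the Hodge index theorem. It uses
neither the DCC for volumes nor the ACC for log canonical thresholds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety with $\kappa(X)\geq0$.
For large and divisible $m$, the pluricanonical map $\phi_{mK_X}$ is
birationally equivalent to the Iitaka fibration, and it is natural to
ask how large $m$ has to be. If $X$ is of general type, there is a
bound in terms of $\dim X$ alone, by Hacon and M$^{\rm c}$Kernan
\cite{HM06}, Takayama \cite{Tak06} and Tsuji \cite{Tsu06}. This led to
the following prediction.

\begin{conjecture}[{\cite[Conjecture 1.7]{HM06}}]\label{conj}
For each $n$ there is $m>0$ such that $|mK_X|$ defines the Iitaka
fibration of every smooth projective $n$-fold $X$ with
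$\kappa(X)\geq0$.
\end{conjecture}

Our aim is a simple proof of the next two theorems, both due to Jiang
\cite{Jia13}.

\begin{theorem}\label{main}
Given positive integers $n,b,k$, there is a positive integer $m(n,b,k)$
with the following property. Let $f:X\to Y$ be the Iitaka fibration of
a smooth projective $n$-fold, with $Y$ smooth and projective, and let
$F$ be its generic fiber. Assume that
\begin{enumerate}
\item $\Var(f)=0$;
\item $F$ admits a good minimal model;
\item $b=\min\{j>0: |jK_F|\neq\emptyset\}$, and the cover of $F$
obtained by taking the $b$-th root of the member of $|bK_F|$ has a
smooth projective model with middle Betti number at most $k$.
\end{enumerate}
Then $\phi_{mK_X}$ is birationally equivalent to $f$ for every positive
multiple $m$ of $m(n,b,k)$.
\end{theorem}

\begin{theorem}\label{elliptic}
For each $n$ there is a positive integer $m_n$ such that $|mK_X|$
defines the Iitaka fibration whenever $X$ is a smooth projective
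$n$-fold with $\kappa(X)=n-1$ and $m$ is a positive multiple of $m_n$.
\end{theorem}

Under hypothesis (3), uniform bounds were found by Fujino and Mori
\cite{FM00} for $\kappa(X)=1$ and by Viehweg and Zhang \cite{VZ09} for
$\kappa(X)=2$. Pacienza \cite{Pac09} treated maximal variation over a
non-uniruled base, assuming (2) and (3). After Jiang's work, Hacon,
M$^{\rm c}$Kernan and Xu proved effective birationality for all log
canonical pairs of log general type with DCC coefficients
\cite[Theorem 1.3]{HMX14}. Together with the canonical bundle formula
this implies both theorems above, but it is proved by a long induction
which includes the local and global ACC theorems. Building on it,
Birkar and Zhang \cite{BZ16} removed (1) and (2). Proofs of Conjecture
\ref{conj} itself are given in the recent preprints \cite{OAI26} and
\cite{HLS26}; the latter quotes \cite{BZ16} for birationality on the
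base. The proofs in \cite{Jia13}, \cite{HMX14} and \cite{BZ16} all
depend on the DCC for volumes of log birationally bounded pairs
\cite{HMX13}, which requires deformation invariance of log plurigenera
and a delicate study of toroidal valuations. None of these
birationality, ACC or DCC theorems is used here.

Here is an outline of the proof. The canonical bundle formula makes the
canonical model of $X$ into a klt pair $(Y',B')$ of dimension
$d=\kappa(X)$, with coefficients in a fixed DCC set and with
$L=K_{Y'}+B'$ ample (Section 3). By Nadel vanishing it is enough to
bound from below the Seshadri constant $\eps(L)$ at a very general
point. We follow Tsuji's plan, as \cite{Jia13} does: first find a bound
depending on $L^d$, and then show that $L^d$ cannot be small.

The first step is the inequality
\[
\frac1{\eps(L)}\leq m_0\Big(1+\frac{d^2}{(L^d)^{1/d}}\Big),
\]
where $m_0$ is the bound in lower dimension. We construct one log
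canonical center which contains all curves of small degree through its
general point (Section 4), and apply subadjunction to it once (Section
5). There is no need to cut centers down or to make them move in
birational families. The construction uses the differentiation method
of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. Closely related uses of
that method are in \cite{HK03} and \cite{Bal22}, and Lacini
\cite[Section 3]{Lac20} obtains log canonical centers for pluricanonical
problems from the same base loci; see also \cite[Lemma 3.2]{HLS26}. The
idea of applying subadjunction on a good minimal model of $X$ is
Jiang's.

The second step (Section 6) is the main simplification. As in
\cite{HMX13}, a sequence of pairs with $L^d\to0$ has bounded log smooth
birational models. We observe that on these models the degree of $L$
tends to zero, so that the crepant boundaries converge to a divisor
$\Gamma$ with $K+\Gamma\equiv0$. The log discrepancies of $\Gamma$ form
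a discrete set, and comparing them with the coefficients of $B'$
contradicts the DCC at once. We do not know of an earlier appearance of
this argument.

The substantial results that we quote are the canonical bundle formula,
the existence of minimal models from \cite{BCHM10} and \cite{Lai11},
Kawamata's subadjunction and Nadel vanishing. The proof in \cite{Jia13}
uses each of them as well.

\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb{C}$. Varieties and curves are irreducible,
and generic fibers are geometric generic fibers. Our terminology for
pairs is that of \cite{KM98}, except that $a(G;Z,\Gamma)$ denotes the
\textbf{log} discrepancy of a prime divisor $G$ over $Z$. Here $\Gamma$
may be any $\mathbb{R}$-divisor with $K_Z+\Gamma$ $\mathbb{R}$-Cartier.
A subvariety $V$ is a \textbf{pure log canonical center} of $(Z,D)$ if
the pair is log canonical at the generic point of $V$ and $V$ is the
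center of a divisor of log discrepancy zero. This is a condition at the
generic point of $V$ only. A \textbf{DCC set} is a set of real numbers
containing no infinite strictly decreasing sequence.

\subsection{Nef and pseudo-effective divisors}
Suppose that $P$ and $Q$ are nef and $P-Q$ is pseudo-effective. Then
replacing a factor $Q$ by $P$ in an intersection product of nef
divisors does not decrease the product. We use this without comment.

The negativity lemma \cite[Lemma 3.39]{KM98} says that if $\mu$ is a
projective birational morphism of normal varieties, $-G$ is $\mu$-nef
and $\mu_*G\geq0$, then $G\geq0$. It has the following consequence.

\begin{lemma}\label{neg}
Let $\mu:W\to Z$ be a resolution of a normal projective variety. Let
$A$ be a $\Q$-Cartier divisor on $Z$, and let $H$ be a nef and $E$ a
$\mu$-exceptional $\Q$-divisor on $W$. If $\mu^*A+E-H$ is
pseudo-effective, then so is $\mu^*A-H$.
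\end{lemma}

\begin{proof}
Let $A_0$ be ample on $Z$ and let $t>0$ be rational. The divisor
$\mu^*(A+tA_0)+E-H$ is big, hence $\Q$-linearly equivalent to some
$G\geq0$. The negativity lemma gives $G-E\geq0$. Now let $t\to0$.
\end{proof}

\subsection{Seshadri constants and vanishing}
Let $L$ be an ample $\Q$-divisor on a projective variety $Y$. At a
smooth point $y$ its \textbf{Seshadri constant} is
\[
\eps(L,y)=\inf_{C\ni y}\frac{L\cdot C}{\mult_yC}
=\max\{t:\pi^*L-tE\text{ is nef}\},
\]
where $C$ runs over curves and $\pi$ is the blow-up of $y$, with
exceptional divisor $E$. We write $\eps(L)$ for the supremum of
$\eps(L,y)$ over the smooth locus $Y_{\rm reg}$. Since ampleness is
open in families, if $\eps(L)>t$ then $\eps(L,y)>t$ for all $y$ in a
dense open set \cite[Lemma 1.4]{EKL95}.

\begin{theorem}[Nadel, {\cite[Theorem 9.4.8]{Laz04}}]\label{nadel}
On a smooth projective variety $Y$, let $G$ be a divisor and $R\geq0$ a
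$\Q$-divisor with $G-K_Y-R$ nef and big. Then
$H^1(Y,\OO_Y(G)\otimes\mathcal{J}(R))=0$, where $\mathcal{J}(R)$ is the
multiplier ideal of $R$.
\end{theorem}

\subsection{Iitaka fibrations}
The integers $b$ and $k$ are fixed from now on. The next definition
lets us prove the two theorems together.

\begin{definition}
An algebraic fiber space $f$ is \textbf{admissible} if its generic
fiber $F$ has Kodaira dimension zero and satisfies (2) and (3) of
Theorem \ref{main}, and either $\Var(f)=0$ or $F$ is an elliptic curve.
\end{definition}

Recall that $\Var(f)=0$ means that $F$ is birational to the base change
of a variety defined over $\mathbb{C}$. Admissibility depends only on
the birational class of $f$.

\begin{theorem}[{\cite[Theorem 4.4]{Lai11}}]\label{lai}
A smooth projective variety with $\kappa\geq0$ has a good minimal model
as soon as the general fiber of its Iitaka fibration has one.
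\end{theorem}

\section{Canonical bundle formula}

Put $\ell=b\cdot\operatorname{lcm}\{j:\varphi(j)\leq k\}$, where
$\varphi$ is Euler's function, and
\[
I=\Big\{1-\frac{v}{\ell u}: u,v\in\Z_{>0},\ v\leq\ell\Big\}
\cup\Big\{\frac1{12}\Big\}.
\]
This is a DCC subset of $[0,1)$ containing $0$. We quote the formula of
Fujino and Mori \cite{FM00} in the form given in
\cite[Set-up 1.1 and Lemma 1.2]{VZ09}.

\begin{theorem}\label{cbf}
Every Iitaka fibration satisfying (3) of Theorem \ref{main} is
birationally dominated by a fibration $f:X\to Y$ of smooth projective
varieties, carrying $\Q$-divisors $M_Y$ and $B_Y$ on $Y$ such that:
\begin{enumerate}
\item $\ell M_Y$ is a nef Cartier divisor, and $B_Y$ has simple normal
crossings support and coefficients in $I$;
\item if $m$ is a positive multiple of $\ell$, then
$\lfloor mB_Y\rfloor\geq(m-1)B_Y$ and
\[
H^0(X,mK_X)\cong H^0(Y,\lfloor m(K_Y+M_Y+B_Y)\rfloor),
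\]
compatibly with products and with $f$. In particular, $\phi_{mK_X}$ is
birationally equivalent to $f$ if the right-hand side defines a
birational map.
\end{enumerate}
\end{theorem}

If $f$ is admissible and $\Var(f)=0$, then $M_Y\sim_\Q0$
\cite[Theorem 3.11]{Fuj03}. If $F$ is an elliptic curve, we may assume
that the $j$-invariant is a morphism $J:Y\to\PP^1$, and Kodaira's
formula gives $M_Y\sim_\Q\frac1{12}J^*\OO(1)$ \cite[7.16]{PS09}. In the
second case choose a general member of $|J^*\OO(1)|$. In both cases we
obtain
\begin{equation}\label{absorb}
M_Y+B_Y\sim_\Q\Delta_Y,\qquad
(Y,\Delta_Y)\text{ klt with coefficients in }I.
\end{equation}

\begin{lemma}\label{models}
For an admissible Iitaka fibration with base of dimension $d\geq1$, the
model in Theorem \ref{cbf} can be chosen to fit in a commutative
diagram
\[
\begin{CD}
X @>\psi>> X'\\
@VfVV @VVf'V\\
Y @>p>> Y'
\end{CD}
\]
of projective varieties, with $\psi$ and $p$ birational, such that:
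\begin{enumerate}
\item $Y'$ carries a klt pair $(Y',B')$ with coefficients in $I$, and
$L=K_{Y'}+B'$ is ample;
\item $K_Y+M_Y+B_Y\sim_\Q p^*L+E$, where $E\geq0$ is $p$-exceptional;
\item $X'$ is terminal and $K_{X'}\sim_\Q f'^*L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'$ be a good minimal model, which exists by Theorem \ref{lai},
and let $f'$ be the morphism onto $Y'=\operatorname{Proj}R(X,K_X)$.
Choose $f$ to dominate $f'$. By Theorem \ref{cbf} and \eqref{absorb},
the section rings of $K_{X'}$ and $K_Y+\Delta_Y$ have a common Veronese
subring. Hence $(Y',B'=p_*\Delta_Y)$ is the log canonical model of
$(Y,\Delta_Y)$, and $K_{X'}\sim_\Q f'^*(K_{Y'}+B')$.
\end{proof}

The induction rests on the following standard fact.

\begin{lemma}\label{restrict}
In the situation of Lemma \ref{models}, let $V\subset Y'$ be a
subvariety through a very general point. Then exactly one component
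$W'$ of $f'^{-1}(V)$ dominates $V$, the morphism $f'$ is smooth at the
generic point of $W'$, and $W'\to V$ is birational to an admissible
Iitaka fibration.
\end{lemma}

\begin{proof}
Over a dense open set $U\subset Y'$, the map $p$ is an isomorphism, $f$
is smooth, and no fiber of $f$ lies in the exceptional locus of $\psi$.
This gives the first two assertions. The good minimal model of $F$, the
smooth model of its cover and, if $\Var(f)=0$, the birational map to a
constant variety are all defined over a finite extension of
$\mathbb{C}(Y)$. After shrinking $U$ they spread out over a finite
\'etale cover of $U$, and the first $b$ plurigenera of the fibers are
constant. So $W'\to V$ is birational to an admissible fiber space.

By the countability of the components of the Hilbert scheme, there are
countably many smooth projective families $\mathcal{W}\to S$ over
smooth bases, with morphisms $e:\mathcal{W}\to X$, such that every
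subvariety of $X$ is the birational image of a fiber. Let
$W=\mathcal{W}_s$ be a fiber which resolves the strict transform of
$W'$. That strict transform contains a very general fiber of $f$, hence
a point which is a regular value of all the maps $e$. Therefore $de$ is
surjective at a general point of $W$. Choose a subspace of $T_sS$ whose
preimage in $T_{\mathcal{W}}|_W$ maps isomorphically to $e^*T_X$ at
that point. This preimage is an extension of a trivial bundle by $T_W$,
so taking determinants shows that $K_W-e^*K_X|_W$ is effective.

Since $X'$ is terminal, $K_X-f^*p^*L$ is $\Q$-linearly equivalent to an
effective $\psi$-exceptional divisor, which does not contain $e(W)$.
Thus $K_W$ is $\Q$-linearly equivalent to an effective divisor plus the
pullback of the ample divisor $L|_V$. As the generic fiber of $W\to V$
has Kodaira dimension zero, this map is the Iitaka fibration of $W$.
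\end{proof}

\section{Pure log canonical centers and curves of small degree}

This section concerns an arbitrary polarized variety. The claim in the
proof is the differentiation lemma of \cite{EKL95}, whose argument we
include.

\begin{proposition}\label{center}
Let $L$ be an ample $\Q$-divisor on a normal projective variety $Y$ of
dimension $d$, and let $\tau$ be a rational number with
$\eps(L)<\tau<(L^d)^{1/d}/d$. Then a general point of $Y$ lies on a
subvariety $V$, with $0<\dim V<d$, such that:
\begin{enumerate}
\item $V$ is a pure log canonical center of $(Y,D)$ for some effective
$D\sim_\Q\lambda L$ with $\lambda\leq d/\tau$;
\item for general $v\in V$, every curve $C\subset Y$ with
$L\cdot C<\tau\mult_vC$ lies in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $(d\tau)^d<L^d$, we can choose $m$ such that $mL$ is Cartier,
$r=m\tau$ is an integer greater than $d$, and
$h^0(mL)>\binom{dr+d-1}{d}$. For $y\in Y_{\rm reg}$ and $1\leq j\leq d$
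let
\[
F_j(y)=\{s\in H^0(Y,mL):\ord_ys\geq jr\}\neq0,
\]
and let $Z_j(y)$ be the common zero set of $F_j(y)$. Then
$Z_1(y)\subset\dots\subset Z_d(y)\neq Y$.

\smallskip
\noindent\emph{Claim. Let $y$ be general, let $j<d$, and let
$V\subset Z_j(y)$ be a subvariety through $y$. Then every element of
$F_{j+1}(y)$ vanishes to order at least $r$ at every point of
$V\cap Y_{\rm reg}$.}

\smallskip
Take an affine open set $U\subset Y_{\rm reg}$ with \'etale
coordinates, over which the $F_j(y)$ are the fibers of subbundles $F_j$
of $H^0(mL)\otimes\OO_U$. The sections of $F_j$ are the sections
$s(x,y)$ of $\mathrm{pr}_1^*\OO_Y(mL)$ on $Y\times U$ which vanish to
order at least $jr$ along the diagonal. Their common zero set
$\mathcal{Z}_j$ has fiber $Z_j(y)$ over $y$. Shrink $U$ so that every
component of $\mathcal{Z}_j$ which meets the diagonal contains it. Then
$V\times\{y\}$ lies in a component $\mathcal{V}$ of $\mathcal{Z}_j$
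which dominates the first factor $Y$.

Let $s$ be a section of $F_{j+1}$. Its derivatives of order at most $r$
in the second variable are sections of $F_j$, so they vanish on
$\mathcal{V}$. By generic smoothness, through a general point of
$\mathcal{V}$ there passes the graph of a local holomorphic map
$x\mapsto\sigma(x)$ contained in $\mathcal{V}$. Expanding $s$ in powers
of $y-\sigma(x)$ shows that it has order greater than $r$ at that
point. By semicontinuity the same holds at every point of
$\mathcal{V}\cap(Y_{\rm reg}\times U)$. Every element of $F_{j+1}(y)$
extends to a section of $F_{j+1}$, so restricting to $Y\times\{y\}$
proves the claim.

\smallskip
Fix a general $y$. As $\eps(L,y)<\tau$, there is a curve $C_0$ with
$mL\cdot C_0<r\mult_yC_0$, and it must lie in $Z_1(y)$. Choose
components $V_j$ of $Z_j(y)$ with
$C_0\subset V_1\subset\dots\subset V_d$. These $d$ varieties have
dimensions in $\{1,\dots,d-1\}$, so $V_j=V_{j+1}$ for some $j<d$. Call
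this variety $V$.

Let $D_0$ be the divisor of a general element of $F_{j+1}(y)$, and let
$c$ be its log canonical threshold at the generic point of $V$. By the
claim, $c\leq d/r<1$. Near that point $Z_{j+1}(y)$ coincides with $V$,
so $D_0$ is smooth away from $V$ by Bertini's theorem. Hence $V$ is a
pure log canonical center of $(Y,cD_0)$. This proves (1), with
$\lambda=cm\leq d/\tau$.

Finally, let $v\in V\cap Y_{\rm reg}$ lie on no other component of
$Z_{j+1}(y)$, and suppose that $mL\cdot C<r\mult_vC$. By the claim
every element of $F_{j+1}(y)$ vanishes on $C$. So
$C\subset Z_{j+1}(y)$, and therefore $C\subset V$.
\end{proof}

\section{Subadjunction}

We use Kawamata's subadjunction theorem \cite{Kaw98} in the following
form, which is contained in \cite[Theorem 1.2]{FH23}.

\begin{theorem}\label{subadj}
Let $X$ be a normal projective variety and $D\geq0$ a $\Q$-divisor with
$K_X+D$ $\Q$-Cartier. Let $W^\nu$ be the normalization of a pure log
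canonical center of $(X,D)$. On every sufficiently high resolution
$\mu:W\to W^\nu$ there are $\Q$-divisors $\Theta$ and $P$, with
$\mu_*\Theta\geq0$ and $P$ nef, such that
\[
(K_X+D)|_W\sim_\Q K_W+\Theta+P.
\]
\end{theorem}

\begin{proposition}\label{seshadri}
Suppose that the $m_0$-th pluricanonical system defines every
admissible Iitaka fibration whose total space has dimension less than
$n$. Then in the situation of Lemma \ref{models}, with $\dim X=n$, we
have
\[
\frac1{\eps(L)}\leq m_0\Big(1+\frac{d^2}{(L^d)^{1/d}}\Big).
\]
\end{proposition}

\begin{proof}
It suffices to show that $1/\eps(L)\leq m_0(1+d/\tau)$ for each
positive rational $\tau<(L^d)^{1/d}/d$. This is clear if
$\eps(L)\geq\tau$. Otherwise apply Proposition \ref{center} at a very
general point of $Y'$, to get $V$ and $D\sim_\Q\lambda L$. Let
$W'\subset X'$ be as in Lemma \ref{restrict}. Since $f'$ is smooth at
its generic point, $W'$ is a pure log canonical center of
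$(X',f'^*D)$.

Let $\mu:W\to W^\nu$ be a resolution of the normalization of $W'$, so
high that Theorem \ref{subadj} applies and the moving part $|H|$ of
$|m_0K_W|$ is free. Write $h:W\to V$ for the induced morphism. By Lemma
\ref{restrict} and the hypothesis, $\phi_H=\rho\circ h$ for a rational
map $\rho$ on $V$ which is birational onto its image. Theorem
\ref{subadj} gives
\[
(1+\lambda)h^*L\sim_\Q(K_{X'}+f'^*D)|_W\sim_\Q K_W+\Theta+P.
\]
The negative part of $\Theta$ is $\mu$-exceptional, and $h$ factors
through $\mu$. So Lemma \ref{neg} shows that
\[
Q=m_0(1+\lambda)h^*L-H
\]
is pseudo-effective.

Let $w\in W$ be very general and put $v=h(w)$. Then $Q$ has
non-negative degree on every curve through $w$, because its class is a
limit of a sequence of effective $\Q$-divisors. Moreover $h$ is smooth
at $w$, the map $\rho$ is an embedding near $v$, and Proposition
\ref{center}(2) applies at $v$. Let $C\subset Y'$ be a curve with
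$L\cdot C<\tau\mult_vC$. It lies in $V$, so some curve $C'$ through $w$
maps onto it, say with degree $e$. Then
\[
e\,m_0(1+\lambda)\,L\cdot C\ \geq\ H\cdot C'\ =\ e\deg\rho(C)\ \geq\
e\mult_vC .
\]
Since $\eps(L,v)<\tau$, such curves compute $\eps(L,v)$. Hence
$\eps(L)\geq\eps(L,v)\geq1/(m_0(1+\lambda))$, and
$\lambda\leq d/\tau$.
\end{proof}

\section{Excluding small volumes}

In this section $I$ can be any DCC set of rational numbers in $[0,1)$
containing $0$.

\begin{proposition}\label{volume}
Fix $d\geq1$ and $\gamma>0$. There is $m_1=m_1(d,\gamma,I)$ with the
following property. Let $(Y,B)$ be a projective klt pair of dimension
$d$ with coefficients in $I$ and with $L=K_Y+B$ ample. Let $m$ be a
positive integer such that
\begin{enumerate}
\item $(mL)^d\leq\gamma$;
\item on some resolution $p:W\to Y$ there is a base point free divisor
$H$ such that $\phi_H$ is birational and $mp^*L-H$ is pseudo-effective.
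\end{enumerate}
Then $m\leq m_1$.
\end{proposition}

We may take $p$ to be a log resolution of $(Y,B)$. Write
$K_W+B_W=p^*(K_Y+B)$, and let $\Sigma$ be the reduced divisor formed by
the strict transform of $B$ and the $p$-exceptional divisors. Fix a
rational number $\delta\in(0,1)$ which is a lower bound for
$I\setminus\{0\}$. We begin with a degree bound, a variant of
\cite[Lemma 3.2]{HMX13}.

\begin{lemma}\label{degree}
We have $H^d\leq\gamma$ and
$\Sigma\cdot H^{d-1}\leq(2d+2)^d\gamma/\delta$.
\end{lemma}

\begin{proof}
First, $H^d\leq(mL)^d\leq\gamma$. Obtain $\Delta$ from $B_W$ by raising
to $\delta$ each coefficient along $\Sigma$ which is smaller than
$\delta$. Then $(W,\Delta)$ is klt, $\Delta\geq\delta\Sigma$, and
$K_W+\Delta-p^*L$ is effective and $p$-exceptional. Hence
\[
\vol(K_W+\Delta+(2d+1)H)\leq\big((2d+2)mL\big)^d\leq(2d+2)^d\gamma.
\]
Since $\phi_H$ is birational, $(W,\Delta)$ has a log terminal model
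$(W_1,\Delta_1)$ over the normalization of $\phi_H(W)$
\cite[Theorem 1.2]{BCHM10}. Let $H_1$ be the pullback of the hyperplane
class to $W_1$. Any $(K_{W_1}+\Delta_1)$-negative extremal ray is
spanned by a curve $C$ with $(K_{W_1}+\Delta_1)\cdot C\geq-2d$
\cite[Theorem 3.7]{KM98}, and $H_1\cdot C\geq1$ by relative nefness. So
$P=K_{W_1}+\Delta_1+2dH_1$ is nef, and
\[
(K_W+\Delta+2dH)\cdot H^{d-1}=P\cdot H_1^{d-1}\leq(P+H_1)^d
=\vol(K_W+\Delta+(2d+1)H).
\]
Adjunction to the curve cut out by $d-1$ general members of $|H|$ gives
$(K_W+(d-1)H)\cdot H^{d-1}\geq-2$, so $(K_W+2dH)\cdot H^{d-1}\geq0$.
Therefore $\Delta\cdot H^{d-1}\leq(2d+2)^d\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
Suppose that there is a sequence of such data, indexed by $i$, with
$m_i\to\infty$. We pass to subsequences freely.

\smallskip
\noindent\emph{Step 1: a bounded model.}
Let $\overline W_i$ be the image of $\phi_{H_i}$, and let
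$\overline\Sigma_i$ be the $(d-1)$-dimensional part of the image of
$\Sigma_i$. By Lemma \ref{degree} both have bounded degree, and so the
projective space spanned by $\overline W_i$ has bounded dimension. Thus
they are parametrized by finitely many Chow varieties. Take a log
resolution of the generic member, make a finite base change, and use
noetherian induction. After passing to a subsequence we obtain a smooth
projective family $\mathcal{Z}\to T$ over a variety, a reduced divisor
$S=\sum_jS_j$ with simple normal crossings over $T$, each $S_j$ having
irreducible fibers, and points $t_i\in T$, such that:
\begin{itemize}
\item the fiber $Z_i$ over $t_i$ maps birationally onto
$\overline W_i$, and $S|_{Z_i}$ contains the exceptional divisors and
the preimage of $\overline\Sigma_i$;
\item for a fixed relatively ample divisor $A$ and a fixed integer
$c>0$, the divisor $cH_{Z_i}-A|_{Z_i}$ is linearly equivalent to an
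effective one, where $H_{Z_i}$ is the pullback of the hyperplane class.
\end{itemize}
The second property is arranged on the generic fiber, where the
hyperplane class is big, and then spread out.

Replace $W_i$ by a higher resolution with a morphism $q_i:W_i\to Z_i$,
and put $B_{Z_i}=q_{i*}B_{W_i}$. A prime divisor on $Z_i$ which is not
in $S$ is a divisor on the original $W_i$ which is not in $\Sigma_i$,
so its coefficient in $B_{Z_i}$ is zero. We may therefore write
\[
B_{Z_i}=\sum_j(1-a_{ij})S_j|_{Z_i},
\]
and $a_{ij}>0$ because $(Y_i,B_i)$ is klt. Put
$D_i=K_{\mathcal{Z}/T}+\sum_j(1-a_{ij})S_j$. Intersection numbers of
divisors on $\mathcal{Z}$ will be taken on a fiber; they do not depend
on the fiber. The divisor $D_i|_{Z_i}=q_{i*}p_i^*L_i$ is
pseudo-effective, and so is $cm_ip_i^*L_i-q_i^*A$. Hence
\begin{equation}\label{small}
0\leq D_i\cdot A^{d-1}=p_i^*L_i\cdot(q_i^*A)^{d-1}
\leq(cm_i)^{d-1}L_i^d\leq\frac{c^{d-1}\gamma}{m_i}\longrightarrow0.
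\end{equation}

\smallskip
\noindent\emph{Step 2: the limit is numerically trivial.}
By \eqref{small},
$\sum_ja_{ij}\,S_j\cdot A^{d-1}\leq(K_{\mathcal{Z}/T}+S)\cdot A^{d-1}$.
So the $a_{ij}$ are bounded, and we may assume that
$a_{ij}\to a_j\geq0$ for each $j$. Put
\[
\Gamma=\sum_j(1-a_j)S_j,\qquad D=K_{\mathcal{Z}/T}+\Gamma.
\]
Then $D\cdot A^{d-1}=0$. If $d\geq2$, choose $e$ such that $eA\pm D$
are relatively ample. Computing on $Z_i$, where $D_i$ is
pseudo-effective, we find
\[
|D_i\cdot D\cdot A^{d-2}|\leq e\,D_i\cdot A^{d-1}\longrightarrow0,
\]
so $D^2\cdot A^{d-2}=0$. By the Hodge index theorem, $D$ is numerically
trivial on every fiber. For $d=1$ this is just the equality $\deg D=0$.

\smallskip
\noindent\emph{Step 3: comparing coefficients.}
Write $K_{W_i}+\Gamma_i=q_i^*(K_{Z_i}+\Gamma|_{Z_i})$. By Step 2 we
have $B_{W_i}-\Gamma_i\equiv p_i^*L_i$, so
\[
(B_i-p_{i*}\Gamma_i)\cdot L_i^{d-1}=L_i^d>0.
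\]
Thus there is a prime divisor $G_i$ on $Y_i$ whose coefficient
$\beta_i\in I$ in $B_i$ is larger than its coefficient in
$p_{i*}\Gamma_i$. In other words,
\[
1-\beta_i<\alpha_i:=a(G_i;Z_i,\Gamma|_{Z_i}).
\]
On the other hand $K_{W_i}+B_{W_i}$ is nef, so the negativity lemma
gives $q_i^*(K_{Z_i}+B_{Z_i})\geq K_{W_i}+B_{W_i}$. Along $G_i$ this
reads
\[
a(G_i;Z_i,B_{Z_i})\leq1-\beta_i.
\]
The numbers $n_i=a(G_i;Z_i,S|_{Z_i})$ and
$n_{ij}=\ord_{G_i}(S_j|_{Z_i})$ are non-negative integers, and
\[
\alpha_i=n_i+\sum_jn_{ij}a_j,\qquad
a(G_i;Z_i,B_{Z_i})=n_i+\sum_jn_{ij}a_{ij}.
\]
Let $\theta_i$ be the minimum of $1$ and the ratios $a_{ij}/a_j$ with
$a_j>0$. Then $\theta_i\to1$, and we have shown that
\begin{equation}\label{squeeze}
\theta_i\alpha_i\leq1-\beta_i<\alpha_i.
\end{equation}
In particular the $\alpha_i$ are bounded. They are non-negative
integral combinations of $1$ and the finitely many numbers $a_j\geq0$,
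so they take only finitely many values, and we may assume that
$\alpha_i=\alpha$ is constant. Now \eqref{squeeze} says that
$\beta_i>1-\alpha$ and $\beta_i\to1-\alpha$. This is impossible in the
DCC set $I$.
\end{proof}

\section{Proof of \ref{main} and \ref{elliptic}}

It remains to pass from Seshadri constants to sections, by the usual
vanishing argument.

\begin{lemma}\label{birational}
In the situation of Lemma \ref{models}, let $m$ be a multiple of $\ell$
with $(m-1)\eps(L)>2d$. Then $G=\lfloor m(K_Y+M_Y+B_Y)\rfloor$ defines
a birational map, and so $\phi_{mK_X}$ is birationally equivalent to
$f$.
\end{lemma}

\begin{proof}
By Theorem \ref{cbf} and Lemma \ref{models},
\[
G\sim_\Q K_Y+(m-1)p^*L+M_Y+R,
\]
where $R=(m-1)E+\lfloor mB_Y\rfloor-(m-1)B_Y\geq0$. Choose a dense open
set of points $y\in Y$ which lie outside $R$, at which $p$ is an
isomorphism, and for which $(m-1)\eps(L,p(y))>2d$. Let
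$\pi:\widetilde Y\to Y$ be the blow-up of two distinct points $y_1,y_2$
of this set, with exceptional divisors $E_1,E_2$. The two divisors
$(m-1)\pi^*p^*L-2dE_i$ are nef and big, hence so is their average $P$.
Moreover
\[
\pi^*G-E_1-E_2\sim_\Q K_{\widetilde Y}+P+\pi^*M_Y+\pi^*R.
\]
By Theorem \ref{nadel},
$H^1(\OO(\pi^*G-E_1-E_2)\otimes\mathcal{J}(\pi^*R))=0$. The multiplier
ideal is trivial near $E_1\cup E_2$, so $H^0(\pi^*G)$ surjects onto
$H^0(\OO_{E_1})\oplus H^0(\OO_{E_2})$. Thus $|G|$ separates $y_1$ and
$y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $n$ that there is a positive integer, depending
only on $n,b,k$, each of whose positive multiples works for every
admissible Iitaka fibration with $\dim X\leq n$. If $\kappa(X)=0$, any
multiple of $b$ works; this includes the case $n=0$. Let $m_0$ be the
integer for $n-1$, and suppose that $\dim X=n$ and
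$d=\kappa(X)\geq1$. Take the models of Lemma \ref{models} and put
$\sigma=(L^d)^{1/d}$.

Let $m$ be the least multiple of $\ell$ with
\[
m-1>2dm_0\big(1+d^2/\sigma\big).
\]
By Proposition \ref{seshadri} and Lemma \ref{birational}, every
multiple of $\ell$ which is at least $m$ works for $X$. So it is enough
to bound $m$ in terms of $n,b,k$. By the choice of $m$,
\[
m\cdot\min\{1,\sigma\}\leq c:=\ell+1+2nm_0(1+n^2).
\]
If $\sigma\geq1$, then $m\leq c$. If $\sigma<1$, then $(mL)^d\leq c^n$.
In that case take a resolution $W\to Y$ on which the moving part $|H|$
of $|\lfloor m(K_Y+M_Y+B_Y)\rfloor|$ is free. The map $\phi_H$ is
birational by Lemma \ref{birational}, and $mL|_W-H$ is pseudo-effective
by Lemmas \ref{models}(2) and \ref{neg}. Proposition \ref{volume},
applied to $(Y',B')$, gives $m\leq m_1(d,c^n,I)$.

Hence we may take for $m(n,b,k)$ any multiple of $\ell m_0$ which is at
least $c$ and at least $m_1(d,c^n,I)$ for $1\leq d\leq n$.
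\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
When $\kappa(X)=n-1$, the generic fiber of the Iitaka fibration is an
elliptic curve. The fibration is then admissible with $b=1$ and $k=2$,
so it is covered by the preceding proof.
\end{proof}

\end{document}
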